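\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\plan}{\mathcal{P}}
\newcommand*{\numb}{\mathbf{N}}
\newcommand*{\cp}{\mathcal{C}}

\title{A short proof of the maximum number of odd cycles\\ in a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    How much structure is needed to count the odd cycles of a planar graph?
    We show that an orientation obtained from two applications of Hall's theorem is enough.
    This gives a short, self-contained proof that the maximum number of copies of $C_{2m+1}$ in an $n$-vertex planar graph is $2n^2+O(n)$ for $m=2$ and $2m(n/m)^m+O(n^{m-1})$ for every $m\geq 3$.
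    The result contains the theorem of Heath, Martin and Wells, as well as its sharpening by Liu and Wu, and improves the error term in both.
\end{abstract}

\section{Introduction}

Write $\numb(G,H)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\numb_\plan(n,H)$ for the largest value of $\numb(G,H)$ among planar graphs $G$ on $n$ vertices.

Hakimi and Schmeichel~\cite{HS} found this maximum for $C_3$ and $C_4$, and Gy\H{o}ri et al.~\cite{GPSTZ} found it for $C_5$.
Its order of magnitude is known for every $H$ by work of Huynh, Joret and Wood~\cite{HJW}.
For longer even cycles, the leading coefficient was obtained by Lv et al.~\cite{Lv}, using a reduction of Cox and Martin~\cite{CM}.

For odd cycles, Heath, Martin and Wells~\cite{HMW} proved that, up to an error of $O(n^{m-1/5})$, the quantity $\numb_\plan(n,C_{2m+1})$ equals $2n^2$ for $m=2$, equals $2m(n/m)^m$ for $m\in\{3,4\}$, and is at most $3m(n/m)^m$ for $m\geq 5$.
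Liu and Wu~\cite{LWcycles} recently replaced the constant $3$ by $2$.
Both results rest on the long structural reduction in~\cite{HMW}.
Our purpose is to give a proof that does without it.
\medskip

The lower bound comes from the construction in~\cite{HMW}.
For $m\geq 3$, put $k=\lfloor n/m\rfloor-1$.
For each edge $xy$ of a copy of $C_m$, delete that edge and join both $x$ and $y$ to all vertices of a new $k$-vertex path.
The resulting graph is planar and has at most $n$ vertices.
Using an edge of one new path, in either direction, and a single vertex of each of the others gives
\[
    2m(k-1)k^{m-1}=2m(n/m)^m-O(n^{m-1})
\]
copies of $C_{2m+1}$.
For $m=2$, joining two vertices to all vertices of an $(n-2)$-vertex path gives at least $2(n-3)(n-4)$ copies of $C_5$.
We prove matching upper bounds.

\begin{theorem}\label{main}
    We have
    \begin{align*}
        \numb_\plan(n,C_5) &= 2n^2+O(n), && \text{and}\\
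        \numb_\plan(n,C_{2m+1}) &= 2m\Bigl(\frac nm\Bigr)^m+O(n^{m-1}) && \text{for every fixed }m\geq 3.
    \end{align*}
\end{theorem}

The proof takes for granted only Euler's edge bounds, the absence of a $K_{3,3}$ minor in a planar graph, Hall's theorem and the AM--GM inequality.

\subsection{Reduction to an inequality for edge probability measures}

As in~\cite{CM,HMW}, we pass from planar graphs to weighted cliques.

\begin{defn}
    An \emph{edge probability measure} on a finite clique $K$ is a function $\mu\colon E(K)\to[0,1]$ whose values sum to $1$.
    Writing $\cp(K,H)$ for the set of copies of $H$ in $K$, put
    \[
        \mu(H')=\prod_{e\in E(H')}\mu(e)\quad\text{for }H'\subseteq K,
        \qquad\text{and}\qquad
        \beta(\mu;H)=\sum_{H'\in\cp(K,H)}\mu(H').
    \]
\end{defn}

\begin{lemma}[Reduction lemma]\label{reduction}
    Let $G$ be a planar graph on $n$ vertices.
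    Then $\numb(G,C_5)\leq 2n^2+O(n)$, and some edge probability measure $\mu$ satisfies
    \[
        \numb(G,C_{2m+1})\leq\bigl(2m\cdot\beta(\mu;C_m)+2\cdot\beta(\mu;P_{m+1})\bigr)n^m+O(n^{m-1})\qquad\text{for all }m\geq 3.
    \]
\end{lemma}

The corresponding lemma of Heath, Martin and Wells has error $O(n^{m-1/5})$ and coefficient $1$ in front of $\beta(\mu;P_{m+1})$.
Its proof uses two degree thresholds, six classes of bad cycles, a vertex-splitting procedure, and three rounds of modifications to the graph.
We never modify the graph.
We orient it with out-degrees at most three and group the cycles according to their sources.

Counting by sources was used by Liu and Wu~\cite{LWpaths}, with an orientation of the bipartite double cover, to treat paths of even length.
The paths that matter there alternate between sources and sinks, which an odd cycle cannot do.
What we add is a way to control the leftover vertex: we set aside a \emph{spare} out-neighbor of each vertex of out-degree three, and show that spares can be used in only a few ways.

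The larger coefficient in Lemma~\ref{reduction} is harmless because of the following inequality, which was conjectured in~\cite{HMW}.

\begin{theorem}[Liu and Wu~\cite{LWcycles}]\label{inequality}
    For every $m\geq 3$ and every edge probability measure $\mu$,
    \[
        m\cdot\beta(\mu;C_m)+\beta(\mu;P_{m+1})\leq\frac{1}{m^{m-1}}.
    \]
\end{theorem}

Section~\ref{sec:inequality} gives a complete proof of this too.
Liu and Wu establish an estimate for rooted paths, apply it at a heaviest edge of an optimal measure, and conclude with the Karush--Kuhn--Tucker conditions.
We keep their estimate and simply average it over all edges, so that no optimization is needed.

Lemma~\ref{reduction}, Theorem~\ref{inequality} and the constructions above together yield Theorem~\ref{main}.

\subsection{Notation}

Graphs are finite and simple unless we say otherwise, and $P_k$ is the path on $k$ vertices.
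We write $xy$ for the pair $\{x,y\}$ and $X-x$ for $X\setminus\{x\}$.
Constants hidden by $O(\cdot)$ depend only on $m$.

\section{Preliminaries}

We start with the usual consequences of Euler's formula.

\begin{prop}\label{euler}
    A planar graph on $k$ vertices has at most $3k$ edges, and at most $2k$ if it is bipartite.
\end{prop}

The next statement is Hall's theorem, applied after replacing each element by three copies.

\begin{prop}\label{hall}
    Let $(A_i)_{i\in I}$ be a finite family of finite sets with $\abs J\leq 3\abs{\bigcup_{i\in J}A_i}$ for every $J\subseteq I$.
    Then one can choose an element from each $A_i$ so that no element is chosen more than three times.
\end{prop}

The only other fact about planarity that we need is the following.

\begin{prop}\label{claw}
    Let $x,y,z$ be distinct vertices of a planar graph.
    At most four common neighbors $u$ of $x$ and $y$ are the start of a path $uvz$ with $v\notin\{x,y\}$.
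\end{prop}
\begin{proof}
    Suppose there are five.
    At most two are adjacent to $z$, since there is no $K_{3,3}$.
    Take three, $u_1,u_2,u_3$, that are not, with paths $u_iv_iz$.
    Each $v_i$ is adjacent to $z$ and hence differs from $u_1,u_2,u_3$.
    Contracting the edges $v_iz$ now produces a $K_{3,3}$ with parts $\{x,y,z\}$ and $\{u_1,u_2,u_3\}$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{reduction}: The reduction lemma}

Fix $m\geq 2$ and a planar graph $G$ on $n$ vertices.
We state three lemmas, deduce Lemma~\ref{reduction} from them, and then prove them in turn.

\begin{lemma}\label{orient}
    There is an orientation of $G$ with all out-degrees at most three, together with a choice of an out-neighbor $\sigma(u)$ for each vertex $u$ of out-degree three, such that no vertex is chosen more than three times.
\end{lemma}

Fix such an orientation and choice, and call $\sigma(u)$ the \emph{spare} of $u$.
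Every vertex $u$ of out-degree at least two has exactly two out-neighbors that are not its spare.
They form the \emph{pair} of $u$, denoted by $\pi(u)$.

A \emph{source} of a cycle is a vertex at which both edges of the cycle point outward, and a \emph{sink} is one at which both point inward.
For $U\subseteq V(G)$, let $R(U)$ be the set of vertices that can be reached from a member of $U$ by a directed path with one or two edges.
Thus $\abs{R(U)}\leq 12\abs U$.

\begin{defn}[Good set]\label{good}
    A vertex $u$ of out-degree three is \emph{pinned} by a set $R\subseteq V(G)$ if
    \begin{enumerate}
        \item[(i)] $\sigma(u)\in R$, or
        \item[(ii)] $\pi(u)\subseteq R$ and $\sigma(u)$ has an out-neighbor in $R\setminus\pi(u)$.
    \end{enumerate}
    A set $U\subseteq V(G)$ is \emph{good} if $\abs U=m$ and no $u\in U$ is pinned by $R(U-u)$.
\end{defn}

\begin{lemma}\label{mostgood}
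    For all but $O(n^{m-1})$ copies of $C_{2m+1}$ in $G$, the set of sources is good.
\end{lemma}

In the next lemma, two equal pairs are regarded as a cycle with two edges.

\begin{lemma}\label{count}
    Let $U$ be a good set that is the set of sources of some copy of $C_{2m+1}$.
    Then the pairs $\pi(u)$, $u\in U$, form either a cycle with $m$ edges or a path with $m$ edges.
    The number of copies of $C_{2m+1}$ whose set of sources is $U$ is at most $2m$ in the first case and at most $2$ in the second.
\end{lemma}

For $m=2$, these lemmas give $\numb(G,C_5)\leq 4\binom n2+O(n)$, as required.
For $m\geq 3$, let $K$ be the clique on $V(G)$, and for $e\in E(K)$ let $n_e$ be the number of vertices whose pair is $e$.
As $\sum_e n_e\leq n$, there is an edge probability measure $\mu$ on $K$ with $n_e\leq\mu(e)n$ for all $e$.
Given $H\subseteq K$ with $m$ edges, the number of $m$-sets whose pairs are the edges of $H$ is $\prod_{e\in E(H)}n_e\leq\mu(H)n^m$.
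Hence
\[
    \numb(G,C_{2m+1})\leq 2m\cdot\beta(\mu;C_m)n^m+2\cdot\beta(\mu;P_{m+1})n^m+O(n^{m-1}),
\]
which is Lemma~\ref{reduction}.

\subsection{Proof of Lemma~\ref{orient}: Choosing the orientation and the spares}

Orientations of this kind go back to Hakimi~\cite{Hakimi}.
Moreover, Balogh, Kochol, Pluh\'ar and Yu~\cite{BKPY} covered every planar graph by three forests, one of maximum degree at most eight, which gives the lemma with each vertex chosen at most eight times.
Here is a direct argument.

By Proposition~\ref{euler}, the edges of $G$, viewed as two-element sets, satisfy the hypothesis of Proposition~\ref{hall}.
Direct each edge away from its chosen end.
All out-degrees are then at most three.

Now let $J$ be any set of vertices of out-degree three, and let $X$ be the union of their out-neighborhoods.
The edges directed from $J\setminus X$ to $X$ form a planar bipartite graph, so $3\abs{J\setminus X}\leq 2(\abs{J\setminus X}+\abs X)$.
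Therefore $\abs J\leq\abs{J\setminus X}+\abs X\leq 3\abs X$.
Proposition~\ref{hall}, applied to the out-neighborhoods of size three, supplies the spares.\qed

\subsection{Proof of Lemma~\ref{mostgood}: Most cycles have a good set of sources}

Consider a copy of $C_{2m+1}$.
If it has a source, then each of its vertices is reached from a source by a directed path with at most $2m$ edges.
Since out-degrees are bounded, any nonempty set is the set of sources of only $O(1)$ copies.
A copy without a source is a directed cycle, and there are at most $3^{2m}n=O(n^{m-1})$ of those.

A cycle has as many sources as sinks, so a copy of $C_{2m+1}$ has at most $m$ sources.
There are $O(n^{m-1})$ sets of fewer than $m$ vertices, so it remains to show that only $O(n^{m-1})$ sets of size $m$ fail to be good.

A set $R$ pins at most $3\abs R$ vertices through~(i), by Lemma~\ref{orient}.
It pins at most $4\abs R^3$ vertices through~(ii), by Proposition~\ref{claw} with $xy=\pi(u)$, $v=\sigma(u)$ and $z\in R\setminus\pi(u)$.
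An $m$-set that is not good consists of an $(m-1)$-set $U'$ and a vertex pinned by $R(U')$.
There are at most $n^{m-1}$ choices for $U'$ and, as $\abs{R(U')}\leq 12m$, only $O(1)$ choices for the last vertex.\qed

\subsection{Proof of Lemma~\ref{count}: Cycles with a given good set of sources}

A copy of $C_{2m+1}$ with set of sources $U$ has $m$ sources, $m$ sinks and one further vertex $v$.
It can therefore be labeled in exactly one way as
\[
    x_1\leftarrow u_1\rightarrow x_2\leftarrow u_2\rightarrow\cdots\rightarrow x_m\leftarrow u_m\rightarrow v\rightarrow x_1,
\]
where $U=\{u_1,\dots,u_m\}$.
Each sink is reached from two different sources in at most two steps, so
\begin{equation}\label{eq:sinks}
    \text{every sink lies in $R(U-u)$, for every $u\in U$.}
\end{equation}
Since $U$ is good, Definition~\ref{good}(i) shows that no sink is the spare of a source.
Thus
\[
    \pi(u_i)=x_ix_{i+1}\quad\text{for }i<m,\qquad\text{and}\qquad\pi(u_m)=x_my\quad\text{for some }y.
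\]
Either $v=y$ or $v=\sigma(u_m)$.
As $v\rightarrow x_1$ and $x_1,x_m\in R(U-u_m)$, Definition~\ref{good}(ii) shows that
\begin{equation}\label{eq:spare}
    \text{if $v=\sigma(u_m)$, then $y=x_1$ or $y\notin R(U-u_m)$.}
\end{equation}
In particular $y\notin\{x_2,\dots,x_m\}$: this is clear if $v=y$, and follows from \eqref{eq:sinks} and \eqref{eq:spare} otherwise.
So the pairs form a cycle if $y=x_1$, and form the path $x_1\cdots x_my$ if $y\neq x_1$.
Which of these occurs depends only on $U$.
\medskip

\noindent\textbf{Case: the pairs form a cycle.}
Here $v\neq x_1=y$, so $v=\sigma(u_m)$.
The choices of $u_m\in U$ and $x_m\in\pi(u_m)$ therefore determine the whole copy, and there are at most $2m$ copies.
\medskip

\noindent\textbf{Case: the pairs form a path.}
The sequence $(x_1,\dots,x_m,y)$ traverses this path in one of its two directions.
The copy is determined by the direction and by whether $v=y$ or $v=\sigma(u_m)$.
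If $v=y$ in every copy, then there is at most one copy for each direction.
Otherwise, fix a copy with $v=\sigma(u_m)$, so that $y\notin R(U-u_m)$ by~\eqref{eq:spare}.
A copy with the opposite direction would have this vertex $y$ as a sink, contradicting~\eqref{eq:sinks}.
Hence only one direction occurs, and again there are at most two copies.\qed

\section{Proof of Theorem~\ref{inequality}}\label{sec:inequality}

Fix nonnegative weights $w$ on the edges of a clique $K$ and a number $a\geq 0$.
The weight of a path, or of a pair of paths, is the product of the weights of its edges.
A single vertex counts as a path of weight $1$.

\begin{defn}
    For $X\subseteq V(K)$, we define three sums, using only paths inside $X$.
    \begin{itemize}
        \item $A_k(X;y)$ is the total weight of the $k$-edge paths starting at $y$.
        \item $L_k(X;x,y)$ is the total weight of the $k$-edge paths from $x$ to $y$.
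        \item $D_k(X;x,y)$ is the total weight of the pairs of vertex-disjoint paths, one starting at $x$ and the other at $y$, that have $k$ edges altogether.
    \end{itemize}
    Here the roots lie in $X$, and $x\neq y$.
    For $k\geq 1$, put
    \[
        f_k=A_k+aA_{k-1}\qquad\text{and}\qquad g_k=D_k+L_k+aD_{k-1}.
    \]
\end{defn}

The following estimate and its inductive proof are due to Liu and Wu~\cite[Lemmas 3.1 and 3.2]{LWcycles}, who credit the first bound with $a=0$ to Cohen Antonir and Shapira~\cite{CAS}.
Our only change is to finish with AM--GM in place of calculus.

\begin{lemma}\label{rooted}
    Let $s=a+\sum_{e\subseteq X}w(e)$. For every $k\geq 1$,
    \[
        f_k(X;y)\leq\Bigl(\frac sk\Bigr)^k\qquad\text{and}\qquad g_k(X;x,y)\leq\frac{s^k}{(k+1)^{k-1}}.
    \]
\end{lemma}
\begin{proof}
    We use induction on $k$.
    Each of $f_1$ and $g_1$ is $a$ plus the sum of the weights of some distinct edges inside $X$, so it is at most $s$.
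    Let $k\geq 2$.

    For the first bound, put $d=\sum_{z\in X-y}w(yz)$.
    Splitting according to the first edge and then using AM--GM, we get
    \[
        f_k(X;y)=\sum_{z\in X-y}w(yz)f_{k-1}(X-y;z)\leq d\Bigl(\frac{s-d}{k-1}\Bigr)^{k-1}\leq\Bigl(\frac sk\Bigr)^k.
    \]

    For the second, put $d=\sum_{z\in X-x}w(xz)$ and $t=(s-d)/k$.
    The path starting at $x$ either has no edges or begins with an edge $xz$, where $z\neq y$.
    Hence
    \begin{align*}
        g_k(X;x,y)&=f_k(X-x;y)+\sum_{z\in X\setminus\{x,y\}}w(xz)g_{k-1}(X-x;z,y)\\
        &\leq t^k+d\cdot\frac{(kt)^{k-1}}{k^{k-2}}=t^{k-1}(t+kd).
    \end{align*}
    The number $t+kd$ and $k-1$ copies of $(k+1)t$ have mean $kt+d=s$.
    By AM--GM their product is at most $s^k$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
    Let $\mu$ be an edge probability measure on $K$, and fix an edge $e=xy$.
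    Apply Lemma~\ref{rooted} with $X=V(K)$, $k=m-1$ and $a=\mu(e)$, where $w$ agrees with $\mu$ except that $w(e)=0$.
    Then $s=1$, so
    \[
        D_{m-1}+L_{m-1}+\mu(e)D_{m-2}\leq\frac{1}{m^{m-2}}.
    \]
    The objects counted by $D_{m-1}$, $L_{m-1}$ and $D_{m-2}$ do not use $e$.
    Adding $e$ turns them bijectively into the copies of $P_{m+1}$, $C_m$ and $P_m$, respectively, that contain $e$.
    Multiplying by $\mu(e)$ and summing over all edges $e$ therefore gives
    \begin{equation}\label{eq:average}
        m\cdot\beta(\mu;P_{m+1})+m\cdot\beta(\mu;C_m)+\sum_{Q\in\cp(K,P_m)}\mu(Q)\sum_{e\in E(Q)}\mu(e)\leq\frac{1}{m^{m-2}}.
    \end{equation}
    Each copy $Q$ of $P_m$ arises in exactly one way by deleting an edge $e'$ from a copy $C$ of $C_m$.
    So the third term in~\eqref{eq:average} equals
    \[
        \sum_{C\in\cp(K,C_m)}\ \sum_{\{e,e'\}\in\binom{E(C)}{2}}\bigl(\mu(e)^2+\mu(e')^2\bigr)\,\mu(C-e-e').
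    \]
    Since $\mu(e)^2+\mu(e')^2\geq 2\mu(e)\mu(e')$, this is at least $m(m-1)\cdot\beta(\mu;C_m)$.
    Substituting into~\eqref{eq:average} and dividing by $m$ finishes the proof.
\end{proof}

\section{Concluding remarks}

The same argument has two further consequences.

\paragraph{Even cycles.}
Let $m\geq 3$.
The proof of Lemma~\ref{mostgood} applies unchanged to $C_{2m}$.
A copy of $C_{2m}$ with a good set of sources alternates between sources and sinks, and no sink is the spare of a source.
The pairs of its sources thus form a copy of $C_m$, and the sources determine the cycle.
Hence $\numb(G,C_{2m})\leq\beta(\mu;C_m)n^m+O(n^{m-1})$.
Theorem~\ref{inequality} and the construction in the introduction now give
\[
    \numb_\plan(n,C_{2m})=\Bigl(\frac nm\Bigr)^m+O(n^{m-1}),
\]
which is the theorem of Lv et al.~\cite{Lv} with a smaller error term.

\paragraph{Other surfaces.}
Heath, Martin and Wells point out that their reduction is specific to the plane.
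Theorem~\ref{main} holds for graphs embeddable in any fixed surface, with constants that also depend on the surface.
Indeed, such graphs have no $K_{3,t}$ minor for some fixed $t$, so Proposition~\ref{claw} holds with $2(t-1)$ in place of four.
Proposition~\ref{euler} holds up to an additive constant.
By the defect form of Hall's theorem, each of the two selections in the proof of Lemma~\ref{orient} then succeeds for all but $O(1)$ of the sets.
Direct the leftover edges arbitrarily.
Out-degrees remain bounded, and only $O(1)$ vertices have out-degree above three, or out-degree three and no spare.
We discard the $O(n^{m-1})$ sets of sources that contain one of these vertices, and the rest of the proof is the same.

\end{document}
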